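\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1:} {\it #2}\par\nopagebreak}

\title[Closed geodesics on pinched Finsler spheres: a short proof]
{A short proof of the multiplicity theorem for closed geodesics on pinched Finsler spheres}
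\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Finsler metric on $S^n$ whose reversibility $\lambda$ and flag
curvature $K$ satisfy $(\lambda/(1+\lambda))^2<K\le1$. Dong and Duan recently
showed that it has at least $n/2+1$ prime closed geodesics if $n\ge4$ is even.
We give a short proof, based on Lusternik--Schnirelmann theory, Bott's iteration
formula and the pigeonhole principle. It needs neither the mean index identity
nor symplectic normal forms. With a few more classical facts, the same lemmas
give their theorems on $S^4$ and on non-hyperbolic closed geodesics in odd
dimensions.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Katok's Finsler metrics on $S^n$ have only $2\floor{(n+1)/2}$ prime closed
geodesics \cite{Kat73,Zil83}, and Anosov's conjecture \cite{Ano75} says that no
metric has fewer. Bangert and Long \cite{BL10} settled the case $n=2$. In higher
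dimensions much of the work has been done under the pinching condition
\begin{equation}\label{eq:pinch}
 \Bigl(\frac{\lambda}{1+\lambda}\Bigr)^2<K\le1,
 \qquad \lambda=\max\{F(-v):F(v)=1\},
\end{equation}
on the flag curvature $K$ of the metric $F$. Rademacher \cite{Rad04,Rad07} showed
that this condition bounds the indices of all closed geodesics from below.

Under \eqref{eq:pinch}, Wang \cite{W12} proved the conjecture for bumpy metrics.
Much less is known when degenerate geodesics are allowed. For $n\ge3$ there are
three prime closed geodesics, by Wang \cite{W08} and Duan \cite{Dua15}.
Wang \cite{W19} found $\floor{(n+1)/2}$ of them, and $\floor{n/2}$ non-hyperbolic
ones if the total number is finite. Dong and Duan \cite{DD26} have now improved
the first of these two bounds for even $n\ge4$, and the second for $n=4$ and for
odd $n\ge5$. To our knowledge theirs are the only proofs of these improvements.
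The purpose of this note is to give simpler ones.

\subsection{Main results}
The three theorems below are Theorems 1.1, 1.3 and 1.5 of \cite{DD26}, with the
same hypotheses and conclusions. As usual, closed geodesics that differ by a shift
of the parameter are identified.

\begin{theorem}\label{thm:main}
If $n=2k\ge4$ and $(S^n,F)$ satisfies \eqref{eq:pinch}, then $F$ has at least
$k+1$ prime closed geodesics.
\end{theorem}

\begin{remark}
The proof is complete at the end of Section~\ref{sec:even} and quotes only the
classical facts of Sections \ref{sec:crit} and~\ref{sec:index}. The proof in
\cite{DD26} also relies on the mean index identity and the periodicity of critical
modules (through \cite[Lemma 4.1]{W19}), a density estimate for variationally
visible geodesics, Wang's resonance identity, and the enhanced common index jump
theorem. We do not need the first three. What we need of the last two is proved
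directly in a few lines.
\end{remark}

Let $P_c$ be the linearized Poincar\'e map of a closed geodesic $c$. One calls $c$
\emph{hyperbolic} if $P_c$ has no eigenvalue of modulus one. One calls it
\emph{irrationally elliptic} if the homotopy component $\Omega^0(P_c)$ of
\cite{Lon02} contains a direct sum of $n-1$ plane rotations through irrational
multiples of $\pi$.

\begin{theorem}\label{thm:four}
Suppose that $(S^4,F)$ satisfies \eqref{eq:pinch}.
\begin{enumerate}
\item If $F$ has finitely many prime closed geodesics, then at least three of them
are non-hyperbolic.
\item If $F$ has two irrationally elliptic prime closed geodesics, then it has at
least four prime closed geodesics.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:odd}
If $n=2k+1\ge5$ and $(S^n,F)$ satisfies \eqref{eq:pinch} and has finitely many
prime closed geodesics, then at least $k+1$ of them are non-hyperbolic.
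\end{theorem}

\begin{remark}
These two theorems do use the mean index identity. Theorem~\ref{thm:four}(ii) also
uses a theorem of Hingston and the index formula for irrationally elliptic
geodesics. We avoid the case analysis of normal forms in \cite{DD26}, and we do not
use the two elliptic geodesics constructed in \cite{Dua15}.
\end{remark}

\subsection{Outline of the proofs}
Put $d=n-1$. A single tower of equivariant cohomology classes yields closed
geodesics $y_d,y_{d+2},\dots$ of strictly increasing length, where $y_q$ has local
homology in degree $q$. Suppose that $n=2k$ and that there are at most $k$ prime
closed geodesics. Then these are the first $k$ of the $y_q$, and only the shortest
one has local homology in degree $d$.

We then look at the degrees from $2N-d$ to $2N+d$ for a suitable large $N$. Each
prime closed geodesic $c$ has three iterates $c^-,c^\circ,c^+$ that can matter
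there. The new observation is that the $c^+$ merely repeat the degree $d$ in degree
$2N+d$. They supply at most one class there, while the Betti number is two. So one
$c^\circ$ has all its homology in degree $2N+d$. This leaves $2k-1$ iterates for
the $2k-1$ geodesics $y_{2N-d},\dots,y_{2N+d-2}$, so all of them occur. For the
shortest $c$, the iterate $c^-$ must be first among the $k$ iterates of its kind by
degree, and last by length. This is a contradiction.

The use of the first $k$ degrees and this last conflict between degree and length
are ideas of Dong and Duan \cite{DD26}. So are the sign argument for
Theorem~\ref{thm:odd} and the comparison of lengths that ends the proof of
Theorem~\ref{thm:four}(ii). The lemmas of Sections \ref{sec:carriers}
and~\ref{sec:more} are variants of known results. We give their sources and prove
them in full.

\smallskip\noindent\emph{Organization.}
Sections \ref{sec:crit} and~\ref{sec:index} list the classical background.
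Section~\ref{sec:carriers} contains three lemmas, from which
Section~\ref{sec:proofs} derives the theorems.

\section{Critical point theory and the Fadell--Rabinowitz class}\label{sec:crit}

From now on $n\ge4$, $d=n-1$, the metric $F$ satisfies \eqref{eq:pinch}, and
\emph{the set $\PP$ of its prime closed geodesics is finite}. All three theorems
reduce to this case. Homology and cohomology have rational coefficients.

Let $\Lambda$ be the free loop space of $S^n$ with its $S^1$-action, and let $E$ and
$L$ be energy and length. Put $\Lambda^\kappa=\{E\le\kappa\}$ and
$\Lambda(y)=\{E<E(y)\}$. A closed geodesic $y$ has index $i(y)$, nullity $\nu(y)$,
mean index $\hat i(y)=\lim i(y^m)/m$, and critical module
\[
 C_q(y)=H_q\bigl((\Lambda(y)\cup S^1\cdot y)/S^1,\ \Lambda(y)/S^1\bigr).
\]
We say that $y$ \emph{contributes} to the degree $q$ if $C_q(y)\ne0$. The following
facts go back to Gromoll and Meyer \cite{GM69} and Rademacher \cite{Rad92}; see
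\cite[Propositions 2.1, 2.5, 2.6 and Lemma 2.4]{W08}.

\begin{proposition}\label{prop:local}
Let $c\in\PP$ and $y=c^m$.
\begin{enumerate}
\item The geodesic $y$ contributes only to degrees in $[i(y),\,i(y)+\nu(y)]$. If it
contributes to an endpoint of this interval, then $C_*(y)$ is one-dimensional, so
$y$ contributes to no other degree.
\item If $\nu(y)=\nu(c)$, then $\dim C_{i(y)+s}(y)\le\dim C_{i(c)+s}(c)$ for all $s$.
\item If $i(y)-i(c)$ is odd, then $C_{i(y)}(y)=0$.
\end{enumerate}
\end{proposition}

Put $\DD=\{d,d+2,d+4,\dots\}$ and
\[
 b_q=\dim H_q(\Lambda/S^1,\Lambda^0/S^1),\qquad
 M_q=\sum_{c\in\PP}\sum_{m\ge1}\dim C_q(c^m).
\]

\begin{theorem}[{\cite[Theorem 2.4]{Rad89}; see \cite[Section 3]{W08}}]\label{thm:betti}
We have $b_q=0$ for $q\notin\DD$. For $q\in\DD$ we have $b_q=2$ if $q>d$ and
$d\mid q$, and $b_q=1$ otherwise. For every $q$ the Morse inequalities hold:
\[
 M_q\ge b_q,\qquad \sum_{j\le q}(-1)^{q-j}M_j\ge\sum_{j\le q}(-1)^{q-j}b_j.
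\]
\end{theorem}

Borel cohomology $H^*_{S^1}$ is a module over $H^*(BS^1)=\Q[u]$, where $\deg u=2$.

\begin{theorem}[{\cite[Proposition 3.1]{Rad94}}]\label{thm:FR}
Some $z\in H^{d+2}_{S^1}(\Lambda,\Lambda^0)$ satisfies $u^sz\ne0$ for all $s\ge0$.
\end{theorem}

\section{Index iteration theory}\label{sec:index}

The curvature enters only through Rademacher's estimates
\cite[Theorem 3 and Lemma 3]{Rad04}, \cite[Lemma 2]{Rad07}:
\begin{equation}\label{eq:lower}
 i(c^m)\ge md,\qquad \hat i(c)>d\qquad(c\in\PP,\ m\ge1).
\end{equation}
Every closed geodesic $y$ satisfies \cite[Theorem 10.1.2]{Lon02}
\begin{equation}\label{eq:band}
 \hat i(y)-d\le i(y)\le i(y)+\nu(y)\le\hat i(y)+d.
\end{equation}

\begin{theorem}[Bott \cite{Bot56}; see also \cite{Rad92} and {\cite[Chapter 9]{Lon02}}]
For $c\in\PP$ there is an even, lower semicontinuous function $I\colon\R/\Z\to\Z$,
constant near each $t$ for which $e^{2\pi\ii t}$ is not an eigenvalue of $P_c$, such
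that
\[
 i(c^m)=\sum_{j=0}^{m-1}I(j/m),\qquad \nu(c^m)=\dim\ker(P_c^m-\mathrm{id}).
\]
\end{theorem}

We rewrite this formula. Let $\Theta_c$ be the finite set of $\theta\in(0,1)$ for
which $e^{2\pi\ii\theta}$ is an eigenvalue of $P_c$. Put
\[
 S_c=I(0+)-I(0)\ge0,\qquad a_\theta=I(\theta-)-I(\theta+)\quad(\theta\in\Theta_c).
\]
Since $I$ is even, $\sum a_\theta=0$ and $I(t)=i(c)+S_c+\sum_{\theta>t}a_\theta$ for
$t\in(0,1)\setminus\Theta_c$. Suppose that $m\theta\notin\Z$ for all
$\theta\in\Theta_c$. Then exactly $\floor{m\theta}$ of the points $j/m$ lie in
$(0,\theta)$, and therefore
\begin{equation}\label{eq:bott}
 \nu(c^m)=\nu(c),\qquad
 i(c^m)=m\bigl(i(c)+S_c\bigr)-S_c+\sum_{\theta\in\Theta_c}a_\theta\floor{m\theta}.
\end{equation}
In particular $\hat i(c)=i(c)+S_c+\sum a_\theta\theta$.

\section{Ordered carriers and windows}\label{sec:carriers}

\subsection{Ordered carriers}
The first lemma is the usual Lusternik--Schnirelmann argument; compare
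\cite{Rad94,WE12,GG20}. We start Rademacher's tower one step lower, in degree $d$,
so that one sequence serves for all degrees.

\begin{lemma}\label{lem:carriers}
There are closed geodesics $y_q$, $q\in\DD$, such that $y_q$ contributes to the
degree $q$ and $L(y_d)<L(y_{d+2})<L(y_{d+4})<\cdots$.
\end{lemma}

\begin{proof}
For the round metric, the prime great circles form a nondegenerate critical manifold
of index $d$. It is the unit tangent bundle of $S^n$, which is $2$-connected. All
other closed geodesics of that metric have index at least $3d>d+2$. Hence
$H^{d+2}(\Lambda,\Lambda^0)=0$, and the Gysin sequence shows that the class of
Theorem~\ref{thm:FR} has the form $z=uw_d$. So the classes
$w_q=u^{(q-d)/2}w_d\in H^q_{S^1}(\Lambda,\Lambda^0)$, $q\in\DD$, are all nonzero.

Let $\kappa_q$ be the infimum of the $\kappa$ for which $w_q$ is nonzero on
$(\Lambda^\kappa,\Lambda^0)$. It is finite because cycles have compact support. It is
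positive because low sublevel sets retract equivariantly onto $\Lambda^0$. Choose
$0<\alpha<\kappa_q<\beta$ such that $[\alpha,\beta]\setminus\{\kappa_q\}$ contains no
critical value. The class $w_q$ vanishes on $\Lambda^\alpha$ but not on
$\Lambda^\beta$. So its restriction to $\Lambda^\beta$ comes from a nonzero
$v\in H^q_{S^1}(\Lambda^\beta,\Lambda^\alpha)$.

The module $H^*_{S^1}(\Lambda^\beta,\Lambda^\alpha)$ is the direct sum of the local
equivariant cohomologies of the critical orbits $S^1\cdot y$ at level $\kappa_q$, and
these are dual to the $C_*(y)$. Thus some $y_q$ of energy $\kappa_q$ contributes to
the degree $q$. Each summand is computed in a tubular neighborhood of an orbit
$S^1/\Z_m$, where $u$ vanishes because $H^2(B\Z_m;\Q)=0$. Hence $uv=0$. So $w_{q+2}$
vanishes on $\Lambda^\beta$, and $\kappa_{q+2}\ge\beta>\kappa_q$.
\end{proof}

We fix such a sequence and call its members \emph{carriers}. They are pairwise
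distinct. The next lemma is the resonance relation of \cite[Theorem 2.6]{W13} and
\cite[Theorem 6.4]{GG20}.

\begin{lemma}\label{lem:resonance}
There is $r>0$ such that $L(y_q)=r\,\hat i(y_q)$ for all large $q\in\DD$.
\end{lemma}

\begin{proof}
The ratio $r_q=L(y_q)/\hat i(y_q)$ depends only on the underlying prime geodesic, so
it takes finitely many values. As the lengths increase,
$r_{q+2}/r_q>\hat i(y_q)/\hat i(y_{q+2})$. The right side tends to $1$, because
$|\hat i(y_q)-q|\le d$ by \eqref{eq:band}. So $r_q$ is eventually nondecreasing, and
hence eventually constant.
\end{proof}

\subsection{Windows}
A \emph{window} of accuracy $\varepsilon>0$ consists of a positive multiple $N$ of $d$
and positive integers $m_c$, $c\in\PP$, such that
\[
 \eta_c:=m_c\,\hat i(c)-2N\in(-\varepsilon,\varepsilon),\qquad
 \operatorname{dist}(m_c\theta,\Z)<\varepsilon\quad(\theta\in\Theta_c).
\]
Windows exist for every $\varepsilon$, with $N$ arbitrarily large and with all $m_c$
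divisible by a given integer $R$. Indeed, by Dirichlet's approximation theorem there
are arbitrarily large multiples $N$ of $d$ for which all the numbers
$2N/(R\,\hat i(c))$ and $2N\theta/\hat i(c)$ are as close to integers as we wish. Take
for $m_c$ the multiple of $R$ nearest to $2N/\hat i(c)$.

\emph{We always take $\varepsilon$ small and $N$ large, in terms of $F$ only.} Write
\[
 c^-=c^{m_c-1},\qquad c^\circ=c^{m_c},\qquad c^+=c^{m_c+1},
\]
and call $c^\circ$ \emph{central}. Parts (i) and (ii) of the next lemma are a simple
case of the common index jump theorem of Long and Zhu \cite{LZ02}. Part (iii) is
observed in \cite{DD26}.

\begin{lemma}\label{lem:window}
In a window the following hold for all $c,e\in\PP$.
\begin{enumerate}
\item We have $\nu(c^\pm)=\nu(c)$, $i(c^+)=2N+i(c)$ and $i(c^-)=2N-i(c)-2S_c$.
\item No iterate of $c$ other than $c^-,c^\circ,c^+$ contributes to a degree in
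$[2N-d,2N+d]$. The iterate $c^-$ contributes only to degrees $\le2N-1$, the iterate
$c^\circ$ only to degrees in $[2N-d,2N+d]$, and $c^+$ only to degrees $\ge2N+d$. If
$c^-$ contributes to $2N-1$, or $c^\circ$ to one of $2N\pm d$, then that iterate
contributes to no other degree.
\item If $c^-$ and $e^-$ are carriers of degrees $\ge2N-d$ and $L(c)<L(e)$, then
$L(c^-)>L(e^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $n_\theta$ be the integer nearest to $m_c\theta$. For small $\varepsilon$,
\[
 n_\theta-1<(m_c-1)\theta<n_\theta<(m_c+1)\theta<n_\theta+1.
\]
The integer $m_c(i(c)+S_c)+\sum a_\theta n_\theta$ is within
$\varepsilon\sum|a_\theta|$ of $m_c\hat i(c)$, so it equals $2N$. Now apply
\eqref{eq:bott} with $m=m_c\pm1$, and recall that $\sum a_\theta=0$.

(ii) Let $\varepsilon<\min(1,\hat i(c)-d)$. The mean index of $c^{m_c+l}$ is
$2N+\eta_c+l\,\hat i(c)$. By \eqref{eq:band}, the interval $[i,i+\nu]$ of this iterate
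lies below $2N-d$ for $l\le-2$, below $2N$ for $l=-1$, inside $[2N-d,2N+d]$ for $l=0$,
and above $2N+d$ for $l\ge2$. For $l=1$ we have $i(c^+)\ge2N+d$ by (i) and
\eqref{eq:lower}. All the claims follow from Proposition~\ref{prop:local}(i).

(iii) Lemma~\ref{lem:resonance} gives $L(c)=r\,\hat i(c)$, so
$L(c^-)=r(2N+\eta_c)-L(c)$. The same holds for $e$. Thus
$L(c^-)-L(e^-)>L(e)-L(c)-2r\varepsilon>0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Put $c_0=y_d$. Its index is at most $d$, so by \eqref{eq:lower} it is prime and
$i(c_0)=d$. By Proposition~\ref{prop:local}(i), $C_*(c_0)$ is one-dimensional and lies
in degree $d$. Proposition~\ref{prop:local}(ii) and Lemma~\ref{lem:window}(i) then
show that in every window
\begin{equation}\label{eq:c0}
 \dim C_*(c_0^-)\le1,\qquad C_q(c_0^-)=0\quad\text{for }q>2N-d.
\end{equation}

\subsection{Multiplicity in even dimensions}\label{sec:even}

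\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $d=2k-1$ and $k\ge2$. Assume that $\#\PP\le k$.

\step1{The prime closed geodesics.}
The $k$ carriers $y_d,y_{d+2},\dots,y_{2d-1}$ have index less than $2d$, so they are
prime by \eqref{eq:lower}. Hence they make up $\PP$, and $c_0$ is strictly shorter than
the others. Each of the others has index at least $d$ and contributes to a degree above
$d$. By Proposition~\ref{prop:local}(i) it does not contribute to $d$. Thus
$\sum_{c\in\PP}\dim C_d(c)=1$.

\step2{The degree $2N+d$.}
Fix a window. By Lemma~\ref{lem:window}(i) and Proposition~\ref{prop:local}(ii),
\[
 \sum_{c\in\PP}\dim C_{2N+d}(c^+)\le\sum_{c\in\PP}\dim C_d(c)=1<2=b_{2N+d}\le M_{2N+d}.
\]
By Lemma~\ref{lem:window}(ii), some central iterate $e^\circ$ therefore contributes to
$2N+d$, and to no other degree.

\step3{Counting.}
By Lemma~\ref{lem:window}(ii), the $2k-1$ carriers
$y_{2N-d},y_{2N-d+2},\dots,y_{2N+d-2}$ are among the $k$ iterates $c^-$ and the $k-1$
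iterates $c^\circ$ with $c\ne e$. So every $c^-$ is one of these carriers. By
\eqref{eq:c0} we must have $c_0^-=y_{2N-d}$, which makes $c_0^-$ the shortest of the
$c^-$. By Step~1 and Lemma~\ref{lem:window}(iii), it is strictly the longest of them.
Since $k\ge2$, this is a contradiction.
\end{proof}

\subsection{Two more lemmas}\label{sec:more}
Step~1 above fails when hyperbolic geodesics are left uncounted. For the remaining
theorems we recover Step~2 from Rademacher's mean index identity
\cite[Satz 7.9]{Rad92}, \cite[Lemma 5.2 and Theorem 5.5]{W08}. It states that
$\chi(c^m)=\sum_q(-1)^q\dim C_q(c^m)$ is periodic in $m$, and that its mean value
$\hat\chi(c)$ satisfies
\[
 \sum_{c\in\PP}\frac{\hat\chi(c)}{\hat i(c)}=(-1)^dB,\qquad
 B=\begin{cases}n/(2d),&n\text{ even},\\(n+1)/(2d),&n\text{ odd}.\end{cases}
\]
From now on all $m_c$ are divisible by a fixed common period of these sequences.

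\begin{lemma}[{cf.\ \cite[Lemma 4.1]{W19}}]\label{lem:top}
In every window some central iterate contributes to the degree $2N+d$.
\end{lemma}

\begin{proof}
Suppose not. By the proof of Lemma~\ref{lem:window}(ii), the iterates $c^m$ with
$m\le m_c$ then contribute only to degrees below $2N+d$, and the others only to degrees
$\ge2N+d$. Hence
\[
 \sum_{q<2N+d}(-1)^{q-d}M_q=(-1)^d\sum_c m_c\,\hat\chi(c)
 =2NB+(-1)^d\sum_c\eta_c\frac{\hat\chi(c)}{\hat i(c)}.
\]
The left side and $2NB$ are integers and the last sum is small, so the left side equals
$2NB$. But the Morse inequality in degree $2N+d-1$ bounds it above by
$\sum_{q<2N+d}b_q$, which is $2NB-1$ by Theorem~\ref{thm:betti}.
\end{proof}

We call such an iterate $c^\circ$ a \emph{top} iterate. It contributes to no other
degree, and it has $\eta_c\ge0$ by \eqref{eq:band}.

\begin{lemma}[{cf.\ \cite[Theorem 4.2]{LZ02}}]\label{lem:opposite}
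There are two windows $(N,m_c)$ and $(N',m_c')$ that are \emph{opposite} in the
following sense. If $\eta_c>0$, then $\eta'_c<0$. If $\theta\in\Theta_c$ is irrational,
then $m_c\theta$ and $m'_c\theta$ lie on opposite sides of their nearest integers.
\end{lemma}

\begin{proof}
Take a window $(N,m_c)$ of accuracy $\varepsilon/2$. Take a second window $(N'',m''_c)$
with $N''$ much larger, whose accuracy is below all the nonzero numbers among
$\varepsilon/2$, $|\eta_c|$ and $\operatorname{dist}(m_c\theta,\Z)$. Put $N'=N''-N$ and
$m'_c=m''_c-m_c$.
\end{proof}

Finally, let $h\in\PP$ be hyperbolic. By \eqref{eq:bott} and \eqref{eq:lower} we have
$\nu(h^m)=0$, $i(h^m)=m\,i(h)$ and $i(h)=\hat i(h)>d$. So $\eta_h$ is an integer, and
hence zero. Thus:
\begin{equation}\label{eq:hyp}
 \text{in }[2N-d,2N+d],\text{ iterates of }h\text{ can contribute only to the degree }2N.
\end{equation}

\subsection{Dimension four}
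In this subsection $d=3$.

\begin{proof}[Proof of Theorem~\ref{thm:four}(i)]
Assume that at most two members of $\PP$ are non-hyperbolic, and fix a window. The
carrier $y_{2N+1}$ and a top iterate are two different central iterates. By
\eqref{eq:hyp} they are non-hyperbolic, so they are the only non-hyperbolic central
iterates. By Lemma~\ref{lem:window}(ii), neither contributes to $2N-3$. Neither is
$y_{2N-1}$. So $y_{2N-1}=c^-$ for a non-hyperbolic $c$, and $c^-$ contributes to no other
degree.

By \eqref{eq:c0} we have $c\ne c_0$, and $c_0$ is non-hyperbolic because its index is
$3$. So $c$ and $c_0$ are the two non-hyperbolic members of $\PP$, and only $c_0^-$ can
contribute to $2N-3$. Now \eqref{eq:c0} gives $M_{2N-3}\le1<2=b_{2N-3}$, a
contradiction.
\end{proof}

Part (ii) needs two more published facts. The first is Hingston's theorem
\cite[Proposition 1]{Hin93}, stated for Finsler spheres in \cite[Theorem 4.2]{W08}. It
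says that $\PP$ cannot be finite if a closed geodesic $y$ contributes to $i(y)+\nu(y)$
and
\[
 i(y^m)+\nu(y^m)\le m\bigl(i(y)+\nu(y)\bigr)-(m-1)d\qquad\text{for all }m\ge1.
\]
By \eqref{eq:band}, these hypotheses hold if $y$ contributes to the degree
$\hat i(y)+d$. Hence
\begin{equation}\label{eq:hingston}
 q<\hat i(y)+d\qquad\text{whenever $y$ contributes to $q$.}
\end{equation}
The second is Long's iteration formula \cite[Theorem 8.3.1]{Lon02}, in the form of
\cite[Theorem 4.1]{W08}. For an irrationally elliptic $e\in\PP$ it says that $i(e)$ is
odd and
\begin{equation}\label{eq:elliptic}
 \nu(e^m)=0,\qquad i(e^m)=3+2\sum_{l=1}^3\floor{m\alpha_l},
\end{equation}
with irrational numbers $\alpha_l$ whose fractional parts lie in $\Theta_e$.

\begin{proof}[Proof of Theorem~\ref{thm:four}(ii)]
By Theorem~\ref{thm:main}, we need only exclude the case $\PP=\{c_1,c_2,c\}$ with $c_1$
and $c_2$ irrationally elliptic.

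\step1{Choice of the window.}
Let $e\in\{c_1,c_2\}$, and write $m_e\alpha_l=n_l+\delta_l$ with $n_l\in\Z$ and
$0<|\delta_l|<\varepsilon$. Since $\hat i(e)=2\sum\alpha_l$, we have $\sum n_l=N$. So
\eqref{eq:elliptic} gives $i(e^\circ)=2N+\sum_l\operatorname{sign}\delta_l$. Thus
$i(e^\circ)-2N$ changes sign between two opposite windows.

By \eqref{eq:hingston}, $\eta_c>0$ whenever $c^\circ$ is a top iterate, so $c^\circ$ is
not a top iterate in both windows. After relabeling, $c_1^\circ$ is therefore a top
iterate in one of them. We work in the other, where $i(c_1^\circ)=2N-3$.

\step2{The geodesic $c$ has index $3$ and contributes only to the degree $5$.}
The carrier $y_{2N+1}$ and a top iterate are $c_2^\circ$ and $c^\circ$ in some order. So
$y_{2N-1}$ is not central. The iterates $c_1^-,c_2^-$ are nondegenerate of index at most
$2N-3$. Hence $y_{2N-1}=c^-$.

By \eqref{eq:band},
\[
 2N-1\le i(c^-)+\nu(c^-)<2N+\varepsilon-\hat i(c)+3.
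\]
As $\hat i(c)>3$ and $\varepsilon$ is small, the first inequality is an equality and
$\hat i(c)\le4$. Lemma~\ref{lem:window}(i) now gives $\nu(c)=i(c)+2S_c-1$. By
Proposition~\ref{prop:local}(i) and (ii), $c$ contributes to the degree
$i(c)+\nu(c)=2i(c)+2S_c-1$ and to no other. This degree is odd and at least $5$, and it
is less than $7$ by \eqref{eq:hingston}. So it equals $5$, and $i(c)=3$.

\step3{Low degrees.}
By \eqref{eq:elliptic}, the iterates of $c_1$ and $c_2$ contribute only to odd degrees.
We have $i(c^m)\ge3m$, and $C_6(c^2)=0$ by Proposition~\ref{prop:local}(i) and (iii).
So $M_4=M_6=0$. The Morse inequality in degree $6$ reads $M_3+M_5\le2$, whence
$M_3=M_5=1$. Therefore $c_0$ is the only closed geodesic that contributes to the degree
$3$, and $y_5=c$. In particular $L(c_0)<L(c)$.

\step4{The carrier $y_{2N-3}$.}
By Step~2 this carrier is $c_1^\circ$, $c_1^-$ or $c_2^-$. If it is $c_1^\circ$, then its
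mean index exceeds that of $c^-$, so it is longer than $c^-$ by
Lemma~\ref{lem:resonance}. If it is $c_j^-$, then $i(c_j)=3$ by
Lemma~\ref{lem:window}(i), and $c_j$ contributes to the degree $3$ by
Proposition~\ref{prop:local}(ii). So $c_j=c_0$, and $c_j^-$ is longer than $c^-$ by
Lemma~\ref{lem:window}(iii). Both cases contradict $L(y_{2N-3})<L(y_{2N-1})$.
\end{proof}

\subsection{Non-hyperbolicity in odd dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Here $d=2k$ and $k\ge2$. Assume that at most $k$ members of $\PP$ are non-hyperbolic,
and take any window. The $k-1$ carriers $y_{2N+2},\dots,y_{2N+d-2}$ and a top iterate are
$k$ different central iterates. By \eqref{eq:hyp} they are exactly the non-hyperbolic
ones. The carrier $y_{2N}$ is yet another central iterate, so it is hyperbolic and has
mean index $2N$. By Lemma~\ref{lem:resonance}, the $k-1$ longer carriers have mean index
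greater than $2N$.

So in every window we have $\eta_c\ge0$ for all non-hyperbolic $c$, and $\eta_c>0$ for at
least one of them. This cannot hold in both windows of Lemma~\ref{lem:opposite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ano75} D. V. Anosov, \emph{Geodesics in Finsler geometry}, Proc. Internat.
Congress of Mathematicians (Vancouver, 1974), Vol.~2, 1975, 293--297.

\bibitem{BL10} V. Bangert and Y. Long, \emph{The existence of two closed geodesics on
every Finsler 2-sphere}, Math. Ann. 346 (2010), 335--366.

\bibitem{Bot56} R. Bott, \emph{On the iteration of closed geodesics and the Sturm
intersection theory}, Comm. Pure Appl. Math. 9 (1956), 171--206.

\bibitem{DD26} G. Dong and H. Duan, \emph{Multiplicity and non-hyperbolicity of closed
geodesics on pinched Finsler spheres}, arXiv:2611.39404 (2026).

\bibitem{Dua15} H. Duan, \emph{Non-hyperbolic closed geodesics on positively curved
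Finsler spheres}, J. Funct. Anal. 269 (2015), 3645--3662.

\bibitem{GG20} V. L. Ginzburg and B. Z. G\"urel, \emph{Lusternik--Schnirelmann theory and
closed Reeb orbits}, Math. Z. 295 (2020), 515--582.

\bibitem{GM69} D. Gromoll and W. Meyer, \emph{Periodic geodesics on compact Riemannian
manifolds}, J. Differential Geom. 3 (1969), 493--510.

\bibitem{Hin93} N. Hingston, \emph{On the growth of the number of closed geodesics on the
two-sphere}, Internat. Math. Res. Notices (1993), no.~9, 253--262.

\bibitem{Kat73} A. B. Katok, \emph{Ergodic perturbations of degenerate integrable
Hamiltonian systems}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 539--576.

\bibitem{Lon02} Y. Long, \emph{Index Theory for Symplectic Paths with Applications},
Progr. Math. 207, Birkh\"auser, 2002.

\bibitem{LZ02} Y. Long and C. Zhu, \emph{Closed characteristics on compact convex
hypersurfaces in $\R^{2n}$}, Ann. of Math. 155 (2002), 317--368.

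\bibitem{Rad89} H.-B. Rademacher, \emph{On the average indices of closed geodesics},
J. Differential Geom. 29 (1989), 65--83.

\bibitem{Rad92} H.-B. Rademacher, \emph{Morse-Theorie und geschlossene Geod\"atische},
Bonner Math. Schriften 229, 1992.

\bibitem{Rad94} H.-B. Rademacher, \emph{The Fadell--Rabinowitz index and closed
geodesics}, J. London Math. Soc. 50 (1994), 609--624.

\bibitem{Rad04} H.-B. Rademacher, \emph{A sphere theorem for non-reversible Finsler
metrics}, Math. Ann. 328 (2004), 373--387.

\bibitem{Rad07} H.-B. Rademacher, \emph{Existence of closed geodesics on positively
curved Finsler manifolds}, Ergodic Theory Dynam. Systems 27 (2007), 957--969.

\bibitem{W08} W. Wang, \emph{Closed geodesics on positively curved Finsler spheres},
Adv. Math. 218 (2008), 1566--1603; arXiv:0705.4190.

\bibitem{WE12} W. Wang, \emph{Existence of closed geodesics on Finsler $n$-spheres},
Nonlinear Anal. 75 (2012), 751--757.

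\bibitem{W12} W. Wang, \emph{On a conjecture of Anosov}, Adv. Math. 230 (2012),
1597--1617.

\bibitem{W13} W. Wang, \emph{On the average indices of closed geodesics on positively
curved Finsler spheres}, Math. Ann. 355 (2013), 1049--1065.

\bibitem{W19} W. Wang, \emph{Multiple closed geodesics on positively curved Finsler
manifolds}, Adv. Nonlinear Stud. 19 (2019), 495--518; arXiv:1803.08350.

\bibitem{Zil83} W. Ziller, \emph{Geometry of the Katok examples}, Ergodic Theory Dynam.
Systems 3 (1983), 135--157.

\end{thebibliography}
\end{document}
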